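\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\La}{\Lambda}
\newcommand{\lxr}{\longrightarrow}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathcal T}
\newcommand{\s}{\mathcal S}
\newcommand{\K}{\mathbf K}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\cHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\uHom}{\underline{\mathsf{Hom}}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
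\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Gproj}{\mathsf{Gproj}}
\DeclareMathOperator{\uGproj}{\underline{\mathsf{Gproj}}}
\DeclareMathOperator{\uGProj}{\underline{\mathsf{GProj}}}

\begin{document}

\title[Almost Split Sequences of Gorenstein-Projective Modules]
{On Almost Split Sequences of Gorenstein-Projective Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring. We prove that $R$ is Gorenstein
as soon as its category of finitely generated Gorenstein-projective modules
contains a single almost split sequence. No finiteness condition is imposed on
this category, and $R$ need not be complete or Cohen-Macaulay. The same
conclusion holds for the Gorenstein-projective modules over any finite free
$R$-algebra with Gorenstein closed fibre, and we determine which modules are end
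terms of almost split sequences. The proof rests on an inequality between Betti
numbers of complete resolutions and Bass numbers of $R$. It follows that the
theorem of Christensen, Piepmeyer, Striuli and Takahashi, by which non-trivial
finite Cohen-Macaulay type implies Gorensteinness, remains true when finite type
is weakened to the existence of a Serre functor, of a cluster-tilting object, or
of Krull-Gabriel dimension, on any non-zero thick subcategory of the stable
category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Over a commutative Noetherian local ring $R$, the modules of Gorenstein dimension
zero of Auslander and Bridger \cite{ABr} form a Frobenius category $\Gproj R$.
They are also called totally reflexive or finitely generated
Gorenstein-projective modules. If $R$ is Gorenstein they are the maximal
Cohen-Macaulay modules, and the main tool for classifying them is the theory of
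almost split sequences. By theorems of Auslander \cite{A:functors,A:isolated},
over a complete Gorenstein local ring an indecomposable non-free maximal
Cohen-Macaulay module is the end of such a sequence precisely when it is locally
free on the punctured spectrum. It is natural to ask how much of this theory
survives when $R$ is not Gorenstein.

For Artin algebras a great deal survives. Beligiannis \cite{B:cm,B:finite} showed
that $\Gproj\La$ has almost split sequences for every virtually Gorenstein algebra
$\La$, and many such algebras are not Gorenstein. In \cite{B:finite} almost split
maps are what links finite Cohen-Macaulay type to direct sum decompositions of
large modules, and Serre duality is what links $\Gproj\La$ to cluster categories.

For commutative rings, several global finiteness conditions are known to be very
restrictive. Suppose that $\Gproj R\neq\proj R$. Christensen, Piepmeyer, Striuli
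and Takahashi \cite{CPST} proved that $R$ is Gorenstein if $\Gproj R$ has only
finitely many indecomposable objects, or more generally if it is contravariantly
finite. Takahashi \cite{T} extended this to other resolving subcategories, and
Yoshino \cite{Y} studied $\Gproj R$ through its category of coherent functors.
These results leave room for an Auslander-Reiten theory of $\Gproj R$, or of a part
of it, over rings which are not Gorenstein. We show that there is none.

\begin{main}
Let $(R,\m)$ be a commutative Noetherian local ring. Let $\La$ be an $R$-algebra,
finitely generated and free as an $R$-module, such that the Artin algebra
$\La/\m\La$ is Gorenstein; for instance $\La=R$. Let $M\in\Gproj\La$ be a
non-projective module with local endomorphism ring. Then the following are
equivalent.
\begin{enumerate}
\item There is a right almost split map $N\lxr M$ in $\Gproj\La$.
\item There is a left almost split map $M\lxr N$ in $\Gproj\La$.
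\item $R$ is Gorenstein, and $M_{\mathfrak p}$ is a projective
$\La_{\mathfrak p}$-module for every prime $\mathfrak p\neq\m$ of $R$.
\end{enumerate}
\end{main}

The new assertion is that (i) forces $R$ to be Gorenstein. The remaining
implications follow Auslander's ideas, and we prove them for completeness. For
perfect complexes, the relation between Auslander-Reiten triangles and
Gorensteinness is due to Happel \cite{H}; see also J{\o}rgensen \cite{J}. There one
asks whether the Nakayama functor preserves perfect complexes. In our setting it
turns a complete resolution into an acyclic complex of injective modules, which is
zero in the derived category, so a different argument is needed.

The paper is arranged as follows.

Section 2 recalls complete resolutions and a form of Auslander-Reiten duality for
them. Section 3 contains the central argument. Using a product totalization, we
show that a finitely generated substitute for the Serre dual of $M$ would have
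Betti numbers at least as large as the sum of all the Bass numbers of $R$; see
Theorem \ref{thm:ineq}. In section 4 we deduce the Main Theorem, in a form which
applies to triangulated subcategories of the stable category; see Theorem
\ref{thm:main}. In section 5 we list finiteness conditions which imply that $R$ is
Gorenstein, see Theorem \ref{thm:finite}, and we remove the Gorenstein hypothesis
from the characterization of finite Cohen-Macaulay type in
\cite[Theorem 4.20]{B:finite}.

The results have two limitations. We do not know whether the hypothesis on
$\La/\m\La$ is needed in order to conclude that $R$ is Gorenstein. We have also not
been able to decide whether finite Rouquier dimension of a non-zero $\uGproj R$
implies that $R$ is Gorenstein. We prove this only when boundedly many shifts of the
generator suffice; see Remark \ref{rem:dim}.

\section{Preliminaries}

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring of Krull dimension
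$d$. We write $E$ for the injective envelope of $k$ and put $(-)^\vee=\Hom_R(-,E)$.
The {\bf Bass numbers} of $R$ are $\mu^j=\dim_k\Ext^j_R(k,R)$. The ring $R$ is
Gorenstein if and only if $\mu^j=0$ for all large $j$; see \cite[3.1.14]{BH}.

\begin{defn}
An $R$-algebra $\La$ has {\bf Gorenstein fibre} if it is finitely generated and free
as an $R$-module, and $\La/\m\La$ has finite self-injective dimension on both sides.
\end{defn}

Examples are $R$ itself, group algebras of finite groups, path algebras of finite
acyclic quivers, and $R\otimes_k\Gamma$, where $R$ is a $k$-algebra and $\Gamma$ is a
finite-dimensional Gorenstein $k$-algebra. From now on $\La$ has Gorenstein fibre. We
put $\omega=\Hom_R(\La,R)$ and $S=\La/\mathfrak r$, where $\mathfrak r$ is the Jacobson
radical. Note that $\m S=0$.

\subsection{Complete Resolutions}
Let $\K$ be the homotopy category of complexes of right $\La$-modules. Differentials
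lower degrees, $X[1]_i=X_{i-1}$, and $C_iX=\Coker(X_{i+1}\to X_i)$. The complex
$\cHom_\La(W,V)$ has the term $\prod_i\Hom_\La(W_i,V_{i+n})$ in degree $n$. If $W$ has
projective terms, then $\cHom_\La(W,-)$ preserves exact sequences of complexes. In
particular it takes bounded acyclic complexes to acyclic complexes.

A complex $X$ of finitely generated projective modules is {\bf totally acyclic} if $X$
and $\cHom_\La(X,\La)$ are acyclic. Such complexes form a triangulated subcategory $\T$
of $\K$. The modules $C_0X$ with $X\in\T$ make up $\Gproj\La$, and
\[
C_0\colon\ \T\ \stackrel{\approx}{\lxr}\ \uGproj\La
\]
is an equivalence onto the stable category modulo projectives; see \cite{AM,Bu}. In
particular the $R$-modules $\T(X,W)$ are finitely generated. For $X\in\T$ we put
\[
\beta_i(X)=\dim_k H_i(X\otimes_\La S)<\infty .
\]
For $\La=R$ these are the ranks in the minimal complete resolution of $C_0X$.

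\begin{lem}\label{lem:betti}
\begin{enumerate}
\item A finitely generated module $M$ with $\Tor_1^\La(M,S)=0$ is projective.
\item If $X$ is a non-zero object of $\T$, then $\beta_i(X)\geq1$ for all $i\in\mathbb Z$.
\end{enumerate}
\begin{proof}
(i) By faithful flatness we may assume that $R$ is complete. Then $M$ has a projective
cover. Its kernel $L$ satisfies $L\otimes_\La S\cong\Tor_1^\La(M,S)=0$, so $L=0$.

(ii) We have $H_i(X\otimes_\La S)=\Tor_1^\La(C_{i-1}X,S)$. If this vanishes, then
$C_{i-1}X$ is projective by (i), and so $X=0$ in $\T$.
\end{proof}
\end{lem}

\subsection{The Nakayama Functor and Duality}
The next two lemmas are of a familiar kind. Compare \cite{A:functors}, and \cite{IK:nak}
for the case where $R$ is Gorenstein.

\begin{lem}\label{lem:nu}
There is an exact sequence of $\La$-bimodules
\begin{equation}\label{eq:Q}
0\lxr Q_m\lxr\cdots\lxr Q_0\lxr\omega\lxr0
\end{equation}
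in which each $Q_j$ is finitely generated and projective on either side. For $X\in\T$,
the complex $\nu X:=X\otimes_\La Q$ lies in $\T$.
\begin{proof}
Since $\La$ and $\omega$ are free over $R$, reducing a projective resolution of $\omega$
modulo $\m$ gives a projective resolution of $\omega/\m\omega\cong\Hom_k(\La/\m\La,k)$
over $\La/\m\La$. This module has finite projective dimension by hypothesis. Hence
$\Tor_i^\La(\omega,S)=0$ for large $i$, and $\omega_\La$ has finite projective dimension
by Lemma \ref{lem:betti}. The same holds on the left. We obtain \eqref{eq:Q} by resolving
$\omega$ by finitely generated free $\La^{\mathrm{op}}\otimes_R\La$-modules and stopping
at a high syzygy.

Each $X\otimes_\La Q_j$ is an acyclic complex of finitely generated projective modules,
and hence so is $\nu X$. The sequence \eqref{eq:Q} splits over $R$, so its dual
\begin{equation}\label{eq:Qdual}
0\lxr\La\lxr\Hom_R(Q_0,R)\lxr\cdots\lxr\Hom_R(Q_m,R)\lxr0
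\end{equation}
is an exact sequence of right modules. By adjunction,
\[
\cHom_\La(\nu X,\omega)\cong\cHom_R(X\otimes_\La Q,R)\cong
\cHom_\La\bigl(X,\cHom_R(Q,R)\bigr).
\]
By \eqref{eq:Qdual} the last complex is quasi-isomorphic to $\cHom_\La(X,\La)$, so it is
acyclic. Each right module $\Hom_R(Q_j,R)$ lies in $\add\omega$. Applying
$\cHom_\La(\nu X,-)$ to \eqref{eq:Qdual} therefore shows that $\cHom_\La(\nu X,\La)$ is
acyclic.
\end{proof}
\end{lem}

If $\omega\cong\La$ as bimodules, as is the case for $R$ and for group algebras, we take
$Q=\La$. Then $\nu$ is the identity.

\begin{lem}\label{lem:dual}
For $X,W\in\T$ there is an isomorphism, natural in $W$,
\[
\T(X,W)^\vee\ \cong\ \K\bigl(W,\ \nu X[-1]\otimes_RE\bigr).
\]
\begin{proof}
Put $N=C_0W$ and $J=X\otimes_\La\omega\otimes_RE\cong\cHom_\La(X,\La)^\vee$. Then $J$ is
an acyclic complex of injective modules. Every map from $C_0X$ to a finitely generated
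projective module extends to $X_{-1}$, so $\T(X,W)\cong\uHom_\La(C_0X,N)\cong\K(X,N)$.
The natural isomorphisms $\Hom_\La(X_i,N)^\vee\cong\Hom_\La(N,J_i)$ then give
\[
\T(X,W)^\vee\cong\K(N,J).
\]
Let $W_{<0}$ be the subcomplex of $W$ in negative degrees. The quotient $W/W_{<0}$ is a
complex of projectives in non-negative degrees, so it has no non-zero morphisms in $\K$ to
the shifts of the acyclic complex $J$. The cone of the natural map $N[-1]\to W_{<0}$ is
acyclic and vanishes in positive degrees, so it has no non-zero morphisms in $\K$ to any
complex of injectives. Hence
\[
\K(W,J[-1])\cong\K(W_{<0},J[-1])\cong\K(N,J).
\]
Finally \eqref{eq:Q}, being split over $R$, gives an exact sequence of complexes
\[
0\lxr X\otimes_\La Q_m\otimes_RE\lxr\cdots\lxr X\otimes_\La Q_0\otimes_RE\lxr J\lxr0 .
\]
It stays exact under $\cHom_\La(W,-)$, so $\K(W,\nu X[-1]\otimes_RE)\cong\K(W,J[-1])$.
\end{proof}
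\end{lem}

{\bf Conventions and Notations.} Subcategories are full and closed under isomorphisms, and
maps are composed from right to left. A map $p\colon Y\to X$ in an additive category is
{\bf right almost split} if it is not a split epimorphism and every map to $X$ which is not
a split epimorphism factors through $p$. Left almost split maps are defined dually. A
contravariant additive functor is {\bf finitely generated} if it is a quotient of a
representable functor, and {\bf coherent} if it is the cokernel of a map between
representable functors. A {\bf perfect $R$-complex} is a bounded complex of finitely
generated free $R$-modules.

\section{Betti Numbers and Bass Numbers}

Let $I$ be the minimal injective resolution of the $R$-module $R$ and put $F=\cHom_R(I,E)$.
Then
\[
\cdots\lxr F_2\lxr F_1\lxr F_0\lxr E\lxr0
\]
is a flat resolution of $E$. We have $F\otimes_Rk\cong\cHom_R(k,I)^\vee$, and the
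differential of $\cHom_R(k,I)$ is zero by minimality. Thus $F\otimes_Rk$ has zero
differential, and
\begin{equation}\label{eq:Fbar}
\overline F_j:=F_j\otimes_Rk=\Tor_j^R(E,k)\quad\text{has dimension }\mu^j .
\end{equation}

For $Y\in\T$, let $Y\cotimes F$ be the complex with terms
\[
(Y\cotimes F)_i=\prod_{j\geq0}Y_{i-j}\otimes_RF_j
\]
and the usual tensor product differential. It contains $Y\otimes_RF$ as a subcomplex, and
$F_0\to E$ induces a surjective chain map $\varepsilon\colon Y\cotimes F\to Y\otimes_RE$.
Products are used in place of direct sums for the sake of the next lemma. Its argument is
the standard one for contraacyclic complexes \cite{P}. The passage between complexes of
injective and of projective modules is studied in general in \cite{IK:ac}.

\begin{lem}\label{lem:prod}
For every complex $W$ of projective $\La$-modules, $\varepsilon$ induces an isomorphism
$\K(W,Y\cotimes F)\cong\K(W,Y\otimes_RE)$.
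\begin{proof}
Let $F'$ be obtained from $F$ by replacing $F_0$ with the kernel of $F_0\to E$. It is an
acyclic complex, and the kernel of $\varepsilon$ is $Y\cotimes F'$. It suffices to show that
$\cHom_\La(W,Y\cotimes F')$ is acyclic.

This complex is the product totalization of the sequence of complexes
\[
\cdots\stackrel{\partial}{\lxr}A_2\stackrel{\partial}{\lxr}A_1
\stackrel{\partial}{\lxr}A_0\lxr0,\qquad A_j=\cHom_\La(W,Y\otimes_RF'_j).
\]
The sequence is exact, because $Y$ has $R$-flat terms and $W$ has projective terms. Write the
total differential as $\partial+\partial'$, where $\partial'$ preserves each $A_j$ and
$\partial\partial'=-\partial'\partial$. A cycle is a sequence $(c_j)_{j\geq0}$ with
$\partial c_{j+1}+\partial'c_j=0$ for all $j$. We look for $(b_j)_{j\geq0}$ with
\[
c_j=\partial b_{j+1}+\partial'b_j\qquad\text{for all }j\geq0.
\]
Take $b_0=0$ and any $b_1$ with $\partial b_1=c_0$. If the equation holds for $j$, then
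\[
\partial(c_{j+1}-\partial'b_{j+1})=-\partial'c_j+\partial'(c_j-\partial'b_j)=0,
\]
and exactness provides $b_{j+2}$. The infinite sequence $(b_j)$ is an element of the product,
and its boundary is $(c_j)$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:fibre}
Let $Y\in\T$ and $n\geq0$. There are a perfect $R$-complex $P$ and a chain map
$\varphi\colon Y\otimes_RP\to Y\cotimes F$ such that, for all $i\in\mathbb Z$,
\[
\operatorname{rank}_k H_i(\varphi\otimes_\La S)\ \geq\ \sum_{j=0}^n\mu^j\beta_{i-j}(Y).
\]
\begin{proof}
The module $E$ is the union of its finitely generated submodules, and $\Tor$ commutes with
filtered colimits. By \eqref{eq:Fbar} there is therefore a finitely generated $E'\subseteq E$
such that $\Tor_j^R(E',k)\to\overline F_j$ is surjective for $0\leq j\leq n$. Choose a
resolution of $E'$ by finitely generated free modules, and lift the inclusion $E'\subseteq E$
to a chain map from this resolution to $F$. Let $P$ be the subcomplex of the resolution in
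degrees at most $n+1$. Then
\begin{equation}\label{eq:onto}
H_j(P\otimes_Rk)\lxr\overline F_j\quad\text{is surjective for }0\leq j\leq n.
\end{equation}
Let $\varphi$ be the composite $Y\otimes_RP\to Y\otimes_RF\subseteq Y\cotimes F$.

Put $\overline Y=Y\otimes_\La S$. Since $S$ is finitely presented, $-\otimes_\La S$ commutes
with products. Since $\m S=0$ and $F\otimes_Rk$ has zero differential,
$(Y\cotimes F)\otimes_\La S$ is the product of the complexes
$\overline Y[j]\otimes_k\overline F_j$. By the K\"unneth formula over $k$, the map
$H_i(\varphi\otimes_\La S)$ is therefore the componentwise map
\[
\bigoplus_{j\geq0}H_{i-j}(\overline Y)\otimes_kH_j(P\otimes_Rk)\ \lxr\
\prod_{j\geq0}H_{i-j}(\overline Y)\otimes_k\overline F_j .
\]
The assertion follows from \eqref{eq:Fbar} and \eqref{eq:onto}.
\end{proof}
\end{lem}

We can now prove the inequality on which the paper rests.

\begin{thm}\label{thm:ineq}
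Let $Y,U\in\T$ and let $u\colon U\to Y\otimes_RE$ be a morphism in $\K$. Assume that, for every
perfect $R$-complex $P$, every morphism $Y\otimes_RP\to Y\otimes_RE$ in $\K$ factors through
$u$. Then
\[
\beta_i(U)\ \geq\ \sum_{j\geq0}\mu^j\beta_{i-j}(Y)\qquad\text{for all }i\in\mathbb Z .
\]
In particular, if $Y\neq0$ then $R$ is Gorenstein.
\begin{proof}
By Lemma \ref{lem:prod} there is $\tilde u\colon U\to Y\cotimes F$ with $\varepsilon\tilde u=u$
in $\K$. Fix $n$, and take $P$ and $\varphi$ as in Lemma \ref{lem:fibre}. By assumption
$\varepsilon\varphi=ug=\varepsilon\tilde ug$ in $\K$ for some $g\colon Y\otimes_RP\to U$. The
injectivity in Lemma \ref{lem:prod} gives $\varphi=\tilde ug$ in $\K$. Hence
$H_i(\varphi\otimes_\La S)$ factors through $H_i(U\otimes_\La S)$, and so
\[
\beta_i(U)\geq\sum_{j=0}^n\mu^j\beta_{i-j}(Y).
\]
As $n$ is arbitrary, the inequality follows. If $Y\neq0$, then Lemma \ref{lem:betti} gives
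$\sum_j\mu^j\leq\beta_0(U)<\infty$. Thus $\mu^j=0$ for large $j$, and $R$ is Gorenstein.
\end{proof}
\end{thm}

\begin{rem}
The proof uses that a complete resolution is unbounded to the right. This is what brings all the
Bass numbers into a single degree. If $Y$ were bounded, each sum would be finite, and we would
only obtain a lower bound for the growth of the numbers $\beta_i(U)$.
\end{rem}

\section{Almost Split Maps and Serre Duality}

The following result is the general form of the Main Theorem. The passage between almost split
maps and duality in its proof is adapted from Reiten and Van den Bergh \cite{RV}.

\begin{thm}\label{thm:main}
Let $\s$ be a triangulated subcategory of $\T$, and let $X$ be a non-zero object of $\s$ with
$\nu X\in\s$. Then the following are equivalent.
\begin{enumerate}
\item The functor $\s(X,-)^\vee$ on $\s$ is finitely generated.
\item The functor $\s(X,-)^\vee$ on $\s$ is representable.
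\item $R$ is Gorenstein and the $R$-module $\s(X,X)$ has finite length.
\end{enumerate}
In this case $\s(X,-)^\vee\cong\s(-,\nu X[d-1])$. If the ring $\s(X,X)$ is local, these
conditions are also equivalent to:
\begin{enumerate}
\item[\textup{(iv)}] There is a right almost split map $Z\to X$ in $\s$.
\end{enumerate}
\begin{proof}
The implication (ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (iii) Let $\s(-,U)\to\s(X,-)^\vee$ be an epimorphism with $U\in\s$. The
$R$-module $\s(X,X)^\vee$ is then finitely generated. It is also Artinian, being the Matlis dual
of a finitely generated module. Hence it has finite length, and so does $\s(X,X)$.

Put $Y=\nu X[-1]\in\s$. By Lemma \ref{lem:dual} and Yoneda's lemma, the epimorphism is given by a
morphism $u\colon U\to Y\otimes_RE$ through which every morphism from an object of $\s$ to
$Y\otimes_RE$ factors. If $P$ is a perfect $R$-complex, then $Y\otimes_RP$ is an iterated extension
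of finite sums of shifts of $Y$, so it lies in $\s$. Moreover $Y\neq0$, since
$\K(X,Y\otimes_RE)\cong\s(X,X)^\vee\neq0$. By Theorem \ref{thm:ineq}, $R$ is Gorenstein.

(iii) $\Rightarrow$ (ii) Let $x_1,\dots,x_d$ be a system of parameters. Since $R$ is Gorenstein, the
\v{C}ech complex gives an exact sequence, see \cite[\S3.5]{BH},
\[
0\lxr R\lxr\bigoplus_aR_{x_a}\lxr\cdots\lxr R_{x_1\cdots x_d}\lxr E\lxr0 .
\]
For $d=0$ this says $R\cong E$. Each $x\in\m$ acts nilpotently on the object $X$ of $\K$, so the
complexes $X\otimes_RR_x$ and $\nu X\otimes_RR_x$ are contractible. Tensor the sequence with $\nu X$
and apply $\cHom_\La(W,-)$ for $W\in\s$. The result is an exact sequence of complexes whose middle
terms are acyclic. Hence $\K(W,\nu X[-1]\otimes_RE)\cong\K(W,\nu X[d-1])$, naturally in $W$. Now
apply Lemma \ref{lem:dual}.

(iv) $\Rightarrow$ (i) Complete the right almost split map to a triangle
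$Z\to X\stackrel{\delta}{\to}U\to Z[1]$ in $\s$. Then $\delta\neq0$, so there is
$\lambda\in\s(X,U)^\vee$ with $\lambda(\delta)\neq0$. We claim that the natural maps
\[
\Phi_W\colon\s(W,U)\lxr\s(X,W)^\vee,\qquad\Phi_W(g)(f)=\lambda(gf),
\]
are surjective. Let $f\colon X\to W$ be non-zero, and form a triangle
$W'\stackrel{w}{\to}X\stackrel{f}{\to}W\to W'[1]$. Since $w$ is not a split epimorphism, it factors
through $Z\to X$. So $\delta w=0$, and $\delta=gf$ for some $g$. Thus no non-zero element of
$\s(X,W)$ is killed by the whole image of $\Phi_W$. If $g_1,\dots,g_r$ generate the $R$-module
$\s(W,U)$, it follows that $f\mapsto(\lambda(g_af))_a$ embeds $\s(X,W)$ in $E^r$. Hence the finitely
generated module $\s(X,W)$ has finite length. By Matlis duality, a submodule of $\s(X,W)^\vee$ whose
annihilator in $\s(X,W)$ is zero is the whole module. This proves the claim.

(ii) $\Rightarrow$ (iv) Let $\s(-,U)\cong\s(X,-)^\vee$. Choose a non-zero $\psi\in\s(X,X)^\vee$ which
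vanishes on the radical, and let $0\neq\delta\colon X\to U$ correspond to $\psi$. If $w\colon W\to X$
is not a split epimorphism, then $wf$ lies in the radical for every $f\colon X\to W$. Hence
$\delta w$, which corresponds to $f\mapsto\psi(wf)$, is zero. So the first map in a triangle
$Z\to X\stackrel{\delta}{\to}U\to Z[1]$ is right almost split.
\end{proof}
\end{thm}

\begin{proof}[Proof of the Main Theorem]
Since $M$ is not projective and $\End_\La(M)$ is local, the endomorphisms of $M$ which factor through
a projective module lie in the radical. So $\uHom_\La(M,M)$ is local, and a map to $M$ is a split
epimorphism in $\Gproj\La$ if and only if it is one in $\uGproj\La$. Hence a right almost split map
$N\to M$ in $\Gproj\La$ remains so in $\uGproj\La$. Conversely, a right almost split map $N\to M$ in
$\uGproj\La$ gives one $N\oplus L\to M$ in $\Gproj\La$, where $L\to M$ is a surjection from a finitely
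generated projective module.

Stable homomorphisms between finitely generated modules commute with localization. So
$\uHom_\La(M,M)$ has finite length if and only if $M_{\mathfrak p}$ is projective for all
$\mathfrak p\neq\m$. Thus (i) $\Leftrightarrow$ (iii) is Theorem \ref{thm:main} for $\s=\T$.

The algebra $\La^{\mathrm{op}}$ also has Gorenstein fibre, and $\Hom_\La(-,\La)$ is a duality between
$\Gproj\La$ and $\Gproj\La^{\mathrm{op}}$. It exchanges left and right almost split maps and preserves
condition (iii). This gives (ii) $\Leftrightarrow$ (iii).
\end{proof}

If $R$ is Henselian, then $\Gproj\La$ is a Krull-Schmidt category closed under extensions and kernels
of epimorphisms. In that case a right almost split map to an indecomposable non-projective module can
be made minimal, and it is then the right half of an almost split sequence, by the argument of
\cite[V.1]{ARS}. We obtain the following description of the Auslander-Reiten theory of totally
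reflexive modules.

\begin{cor}\label{cor:comm}
Let $R$ be Henselian with $\Gproj R\neq\proj R$.
\begin{enumerate}
\item $\Gproj R$ contains an almost split sequence if and only if $R$ is Gorenstein.
\item Every indecomposable non-free module in $\Gproj R$ is the end of an almost split sequence in
$\Gproj R$ if and only if $R$ is Gorenstein and $R_{\mathfrak p}$ is regular for all
$\mathfrak p\neq\m$.
\end{enumerate}
\begin{proof}
By the Main Theorem we may assume that $R$ is Gorenstein. It is not regular, since
$\Gproj R\neq\proj R$. So the syzygy $\Omega^dk\in\Gproj R$ has an indecomposable non-free summand,
which is locally free on the punctured spectrum. This proves (i).

If $R_{\mathfrak p}$ is regular, then every module in $\Gproj R$ is free at $\mathfrak p$. Conversely,
if $\Omega^d(R/\mathfrak p)\in\Gproj R$ is free at $\mathfrak p$, then $R_{\mathfrak p}$ is regular.
This proves (ii).
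\end{proof}
\end{cor}

\begin{exam}
The algebra $R=k[x,y,z]/(x^2,y^2,yz,z^2)$ has dimension $6$ and a two-dimensional socle, so it is not
Gorenstein. The complex $\cdots\to R\stackrel{x}{\to}R\stackrel{x}{\to}R\to\cdots$ is totally acyclic.
Hence $R$ is an Artin algebra with $\Gproj R\neq\proj R$ such that $\Gproj R$ contains no almost split
sequence. No non-zero triangulated subcategory of $\uGproj R$ has a Serre functor.
\end{exam}

\begin{exam}
Let $G$ be a finite group whose order is divisible by the characteristic of $k$. Call an $RG$-module a
lattice if it is finitely generated and free over $R$. Lattices have complete resolutions which split
over $R$, and they form a thick subcategory of $\uGproj RG$. By Theorem \ref{thm:main}, the category of
lattices can contain an almost split sequence only if $R$ is Gorenstein. This applies even when
$\Gproj R=\proj R$.
\end{exam}

\section{Finiteness Conditions}

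For $G\in\T$, let $\mathcal E_1(G)=\add G$. Let $\mathcal E_{n+1}(G)$ consist of the direct summands of
the objects $W$ which fit into a triangle $W'\to W\to W''\to W'[1]$ with $W'\in\add G$ and
$W''\in\mathcal E_n(G)$. These classes are not required to be closed under shifts. A {\bf Serre functor}
on $\s$ is a functor $\mathbb S$ with natural isomorphisms $\s(X,W)^\vee\cong\s(W,\mathbb SX)$.

\begin{thm}\label{thm:finite}
Let $\s$ be a non-zero thick subcategory of $\T$ with $\nu\s\subseteq\s$. Then $R$ is Gorenstein provided
that one of the following conditions holds.
\begin{enumerate}
\item $\s$ has a Serre functor.
\item $\s=\mathcal E_n(G)$ for some $G\in\s$ and some $n\geq1$.
\item The abelian category of coherent functors on $\s$ contains a non-zero object which is Artinian or
Noetherian.
\end{enumerate}
\begin{proof}
(i) This follows at once from Theorem \ref{thm:main}.

(ii) Let $K$ be the Koszul complex on a set of generators of $\m$. Choose $0\neq X_0\in\s$ and put
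$X=X_0\otimes_RK\in\s$. The K\"unneth formula and Lemma \ref{lem:betti} show that $X\neq0$. Elements of
$\m$ act on $K$ by null-homotopic maps, so each $\T(X,W)$ has finite length. Put
$V^0=\nu X[-1]\otimes_RE$. By Lemma \ref{lem:dual}, the $R$-modules $\K(G[i],V^0)$ are finitely generated
for all $i$.

We now use the approximation argument of \cite{BV}. Suppose that $V^t$ has been constructed and that all
$\K(G[i],V^t)$ are finitely generated. Generators of $\K(G,V^t)$ give a triangle
\[
G^{r_t}\lxr V^t\lxr V^{t+1}\lxr G^{r_t}[1]
\]
in $\K$. The map $\K(G,V^t)\to\K(G,V^{t+1})$ is zero, and all $\K(G[i],V^{t+1})$ are finitely generated.

By induction on $s$, the map $\K(W,V^t)\to\K(W,V^{t+s})$ is zero for all $t$ and all
$W\in\mathcal E_s(G)$. Indeed, let $W'\to W\to W''\to W'[1]$ be a triangle with $W'\in\add G$ and
$W''\in\mathcal E_{s-1}(G)$. A map $W\to V^t$ vanishes on $W'$ after passing to $V^{t+1}$, so it then
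factors through $W''$, and the induction hypothesis applies.

Form a triangle $U\to V^0\to V^n\to U[1]$. By the octahedral axiom $U$ is an iterated extension of the
objects $G^{r_t}$, so we may take $U\in\s$. Every morphism from an object of $\s=\mathcal E_n(G)$ to $V^0$
factors through $U$. Hence $\s(X,-)^\vee$ is finitely generated, and Theorem \ref{thm:main} applies.

(iii) The hypothesis provides a simple object $H$ in the category of coherent functors. Write $H$ as the
cokernel of $\s(-,Z)\to\s(-,X)$, and complete $Z\to X$ to a triangle with second map
$\delta\colon X\to U$. Then $H$ is the subfunctor of $\s(-,U)$ generated by $\delta$.

We first replace $X$ by an object whose endomorphism ring has finite length. An element $x\in\m$ acts on the
simple object $H$ as zero or as an automorphism, and Nakayama's lemma excludes the second case. So
$x\delta=0$, and $\delta$ extends to the cone of $x\colon X\to X$. The extension need not take values in $H$,
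so we work with a functional. Choose $\lambda\in\s(X,U)^\vee$ with $\lambda(\delta)\neq0$, and let
$\Phi\colon\s(-,U)\to\s(X,-)^\vee$ be the map defined in the proof of Theorem \ref{thm:main}. Put
$Y=\nu X[-1]$. By Lemma \ref{lem:dual}, $\Phi$ is given by a morphism $u\colon U\to Y\otimes_RE$.

Suppose first that $R$ is Henselian. Then $\s$ is Krull-Schmidt, and we may choose $X$ indecomposable.
Finitely generated subfunctors of $H$ are coherent, so $H$ has no proper non-zero subfunctors at all. Since
$\s(X,X)$ is local, the kernel of $\s(-,X)\to H$ consists of the maps which are not split epimorphisms. Thus
$Z\to X$ is right almost split, and $R$ is Gorenstein by Theorem \ref{thm:main}.

In general, let $\s_0\subseteq\s$ be the thick subcategory of objects whose endomorphism ring has finite
length. It satisfies $\nu\s_0\subseteq\s_0$. For $W\in\s$ and $x\in\m$ there are triangles
\[
W_{(n)}\lxr W\stackrel{x^n}{\lxr}W\lxr W_{(n)}[1],\qquad n\geq1.
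\]
By Krull's intersection theorem, a non-zero map $W\to U$ restricts to a non-zero map on $W_{(n)}$ for large
$n$. Doing this for each generator of $\m$ in turn gives $X'\in\s_0$ with $H(X')\neq0$. As $H$ is simple, we
may therefore assume from the start that $X\in\s_0$.

The ring $\s(X,X)$ is then Artinian. Replacing $\delta$ by $\delta e$, we may assume that $\delta=\delta e$
for a primitive idempotent $e$ of $\s(X,X)$. Let $X_e=(X,e)$ be the corresponding object of the idempotent
completion of $\s$, which is triangulated by \cite{BS}. It has local endomorphism ring, and $H$ is its simple
functor. So $\delta$ kills every map to $X_e$ which is not a split epimorphism. The proof of
(iv) $\Rightarrow$ (i) in Theorem \ref{thm:main} now shows that $\s(-,U)\to\s(X_e,-)^\vee$ is surjective. We
may take $\lambda$ with $\lambda(h)=\lambda(he)$ for all $h$. Let $e'$ be the idempotent of $Y$ induced by $e$.
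The isomorphism of Lemma \ref{lem:dual} is natural in $X$ as well, so surjectivity says the following: for each
$W\in\s$ and each $h\colon W\to Y\otimes_RE$, the map $(e'\otimes E)h$ factors through $u$.

The proof of Theorem \ref{thm:ineq}, applied to $\varphi\circ(e'\otimes P)$ in place of $\varphi$, gives
\begin{equation}\label{eq:idem}
\beta_0(U)\ \geq\ \sum_{j\geq0}\mu^j\operatorname{rank}_kH_{-j}(e'\otimes_\La S).
\end{equation}
The idempotent $e'$ is non-zero, because $\s(X_e,X)^\vee\neq0$. After tensoring with the completion
$\widehat R$ it remains non-zero, and it splits, since the stable category over $\La\otimes_R\widehat R$ is
Krull-Schmidt. This base change does not alter $Y\otimes_\La S$. So the ranks in \eqref{eq:idem} are the numbers
$\beta_{-j}$ of a non-zero totally acyclic complex, and they are positive by Lemma \ref{lem:betti}. Hence
$\sum_j\mu^j<\infty$, and $R$ is Gorenstein.
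\end{proof}
\end{thm}

For $\La=R$ the condition $\nu\s\subseteq\s$ is empty, and we have the following consequence. The case
$\s=\uGproj R$ of part (i) is the theorem of \cite{CPST} quoted in the introduction.

\begin{cor}
Let $R$ be a commutative Noetherian local ring which is not Gorenstein, and let $\s$ be a non-zero thick
subcategory of $\uGproj R$. Then:
\begin{enumerate}
\item $\s$ is not of the form $\add G$ for any object $G$.
\item $\s$ has no $n$-cluster-tilting object, for any $n\geq1$.
\item $\s$ has no Serre functor; in particular it is not Calabi-Yau.
\item No non-zero coherent functor on $\s$ has finite length; in particular the Krull-Gabriel dimension of $\s$ is
undefined.
\end{enumerate}
\begin{proof}
If $T$ is an $n$-cluster-tilting object, then $\s=\mathcal E_n(T\oplus T[1]\oplus\cdots\oplus T[n-1])$ by
\cite[Theorem 3.1]{IY}. All assertions now follow from Theorem \ref{thm:finite}.
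\end{proof}
\end{cor}

\begin{rem}\label{rem:dim}
Condition (ii) of Theorem \ref{thm:finite} holds for $\s=\T$ if there is $G\in\Gproj\La$ such that the modules in
$\Gproj\La$ have resolutions of bounded length by modules in $\add G$. It also holds if $\s$ has a strong generator,
in the sense of \cite{BV}, which is isomorphic to one of its non-trivial shifts. For an arbitrary strong generator
$G$, the approximations in the proof may need infinitely many shifts of $G$. Then $U$ need not lie in $\T$, and our
argument gives no conclusion.
\end{rem}

We end by returning to the decomposition problem studied in \cite{B:finite}. Theorem 4.20 of that paper includes the
following statement for a complete local ring $R$ with $\Gproj R\neq\proj R$. The category $\Gproj R$ has finitely
many indecomposable objects if and only if $R$ is Gorenstein and all Gorenstein-projective $R$-modules, finitely
generated or not, are direct sums of finitely generated ones. The first of the last two conditions can be omitted.

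\begin{cor}
Let $R$ be complete with $\Gproj R\neq\proj R$. Then the following are equivalent.
\begin{enumerate}
\item $\Gproj R$ has finitely many indecomposable objects up to isomorphism.
\item Every Gorenstein-projective $R$-module is a direct sum of finitely generated modules.
\end{enumerate}
\begin{proof}
By the result just quoted, it suffices to show that (ii) forces $R$ to be Gorenstein. The stable category $\uGProj R$
of all Gorenstein-projective modules is triangulated with coproducts, and the objects of $\uGproj R$ are compact in it.
By (ii), every object is a coproduct of indecomposable objects of $\uGproj R$.

Let $X_0\to X_1\to\cdots$ be non-isomorphisms between indecomposable objects of $\uGproj R$, and let $L$ be their
homotopy colimit. If $L\neq0$, it has an indecomposable compact summand $Z$, whose inclusion factors through some
$X_i$. Then $Z\to X_j$ is a split monomorphism, hence an isomorphism, for all $j\geq i$. This makes $X_i\to X_{i+1}$
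invertible, a contradiction. So $L=0$, and by compactness $X_0\to X_j$ is zero for large $j$.

It follows that there is a non-zero map $\delta\colon X\to U$ between indecomposable objects which is killed by every
non-isomorphism from $U$ to an indecomposable object. Then the map from $U$ to the cone of $\delta$ is left almost
split. Applying the duality $\Hom_R(-,R)$ gives a right almost split map in $\uGproj R$. By Theorem \ref{thm:main}, $R$
is Gorenstein.
\end{proof}
\end{cor}

The assumption $\Gproj R\neq\proj R$ cannot be omitted. Kimura, Mifune, Otake and Takahashi \cite{KMOT} construct
commutative Artinian local algebras with $\Gproj R=\proj R$ which have non-projective Gorenstein-projective modules.

\end{document}
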